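# Periodic invariant graphs in analytic families of twist maps: a proof by signs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fierobe and Sorrentino proved that, in an analytic one-parameter family of exact symplectic twist maps, an invariant graph of periodic points with a given rotation number exists either for all parameters or for a discrete set of them. We give a short, self-contained proof. It uses three elementary sign lemmas, the implicit function theorem and the identity theorem. It needs no variational theory, no Lipschitz estimate and no compactness theorem for curves. It also applies to twist maps that do not preserve area, and to parameters in a Banach space.

## 1. The theorem

A *strip* is a set
$$A=\{(q,p)\in\mathbb R^2:\ p^-(q)<p<p^+(q)\},$$
where $p^-<p^+$ are continuous 1-periodic functions with values in $[-\infty,+\infty]$. The quotient $A/\mathbb Z$ is an open annulus, with a lower and an upper end.

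A *twist map* is a $C^1$ diffeomorphism $F=(Q,P)$ of $A$ such that
$$F(q+1,p)=F(q,p)+(1,0),\qquad \det DF>0,\qquad \partial_pQ>0 .$$
Its *twist interval* $\mathrm{TI}(F)$ is the set of $\alpha\in\mathbb R$ such that $Q-q\le\alpha$ near the lower end and $Q-q\ge\alpha$ near the upper end.

By a *graph* we mean the graph $\Gamma\subset A$ of a continuous 1-periodic function $\gamma$. Fix integers $m$ and $n$ with $n\ge1$. The graph is *invariant* if $F(\Gamma)\subset\Gamma$. It is *$(m,n)$-periodic* if $F^n(z)=z+(m,0)$ for all $z\in\Gamma$.

An *analytic family* consists of twist maps $F_\varepsilon$ of strips $A_\varepsilon$, for $\varepsilon\in I$, such that $p^\pm(\varepsilon,q)$ are continuous and $F_\varepsilon(q,p)$ is analytic on
$$\mathcal A=\{(\varepsilon,q,p):\ \varepsilon\in I,\ (q,p)\in A_\varepsilon\}.$$
The set $\mathcal A$ is open in $I\times\mathbb R^2$. "Analytic" means equal near each point to a convergent power series, so $I$ need not be open.

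**Theorem 1.** *Let $I$ be an interval, and let $(F_\varepsilon)_{\varepsilon\in I}$ be an analytic family of twist maps with $m/n\in\mathrm{TI}(F_\varepsilon)$ for every $\varepsilon$. Put*
$$Z=\{\varepsilon\in I:\ F_\varepsilon\text{ has an }(m,n)\text{-periodic invariant graph}\}.$$
*Then either $Z=I$, or $Z$ has no accumulation point in $I$. In particular, if $I$ is compact, then $Z=I$ or $Z$ is finite. For each $\varepsilon\in Z$ the graph is unique and analytic.*

This contains Main Theorem 1 of Fierobe and Sorrentino [FS], for the following reasons.

- Their maps satisfy $P\,dQ-p\,dq=dS$, so $\det DF=1$.
- Their twist interval is the one above. Neighbourhoods of an infinite boundary are understood in $\mathbb R\times[-\infty,+\infty]$.
- They assume $\partial_pQ\ne0$, and a nonempty twist interval then forces $\partial_pQ>0$. Negative twist, with the inequalities defining $\mathrm{TI}$ reversed, reduces to our case by $p\mapsto-p$.
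- They require graphs to be Lipschitz. By the last assertion of Theorem 1, this gives the same set $Z$.

## 2. Earlier work and what is new

Arnaud, Massetti and Sorrentino [AMS, Theorem 1] first proved such a dichotomy. They treated Lagrangian periodic graphs in any dimension, for deformations of a strongly positive symplectic twist map by a potential. Fierobe and Sorrentino [FS] proved it for arbitrary analytic families of exact symplectic twist maps of the annulus. I know of no other proof of their theorem. All descriptions of [FS] below refer to its arXiv version.

The natural strategy is to solve the equation "$F_\varepsilon^n$ advances $q$ by $m$" for $p$, and then apply the identity theorem. The difficulty is to show that this equation has nondegenerate solutions at a limit of parameters in $Z$. The proof in [FS] does this in two stages.

1. It constructs a limit graph. This uses confinement of periodic orbits uniformly in the parameter, Birkhoff's Lipschitz estimate, the Arzelà–Ascoli theorem and a uniqueness result.
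2. It proves that the limit graph is invariant and nondegenerate. The map is extended to a twist map of the whole cylinder with superlinear generating function. The orbits on the graph are then action-minimizing by [AMS], and minimizing orbits have no conjugate points.

Pinto-de-Carvalho and Ramírez-Ros [PR, Lemma 2] give a direct proof of nondegeneracy along an invariant graph that is already known to be smooth. It does not produce a limit graph or show that one is smooth.

**The new step** is to prove nondegeneracy on one vertical line at a time, before any limit graph is known to exist. Write $Q_k$ for the first coordinate of $F^k$. On an invariant graph we have the weak inequalities $\partial_pQ_{n-1}\ge0$ and $\partial_pQ_{n+1}\ge0$. These pass to limits of points, and together they force $\partial_pQ_n\neq0$. This replaces both stages above. It also removes the assumptions of exactness and area preservation.

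The individual ingredients are classical. Lemma 2 is the usual comparison argument for twist maps; compare [KH, §13.2]. Lemma 3 says that a Jacobi field changes sign at a zero, an idea familiar from converse KAM theory [MP]; see also [FL, Lemma 3.1]. The curve $\eta_\varepsilon$ below is the radially mapped curve of Poincaré–Birkhoff theory, as in [PR, Lemma 3]. The final use of analytic continuation follows [AMS] and [FS].

None of the dynamical results in these references is used below. We use the analytic implicit function theorem in the following form. If a real analytic function $f(x,p)$, with $p\in\mathbb R$, satisfies $f=0$ and $\partial_pf\ne0$ at a point, then near that point its zero set is the graph of an analytic function of $x$. This also holds for $x$ in a Banach space [W], which is needed only in Section 5.

## 3. Three sign lemmas

Let $F$ be a twist map, and let $Q_k$ be the first coordinate of $F^k$.

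The map $F$ fixes each end of $A/\mathbb Z$. Indeed, a smooth embedded circle winding once in the direction of increasing $q$ has the upper end on its left. Since $F$ commutes with the unit translation, it sends such a circle to another one. Since it preserves orientation, it sends the left side to the left side.

**Lemma 1.** *If $m/n\in\mathrm{TI}(F)$, then $Q_n(q,p)-q-m$ is negative near the lower end and positive near the upper end.*

*Proof.* We have $Q-q\le m/n$ on an open neighbourhood of the lower end. The inequality is strict there, because $\partial_pQ>0$. If $z$ is close enough to that end, then $z,F(z),\dots,F^{n-1}(z)$ all lie in this neighbourhood. Add the $n$ inequalities. The upper end is symmetric. ∎

**Lemma 2.** *If the graph of $\gamma$ is invariant, then for every $k\ge1$ the difference $Q_k(q,p)-Q_k(q,\gamma(q))$ has the sign of $p-\gamma(q)$. In particular, $\partial_pQ_k\ge0$ on the graph for every $k\ge0$.*

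*Proof.* The function $g(q)=Q(q,\gamma(q))$ is continuous and injective, and $g(q+1)=g(q)+1$. So it is an increasing bijection of $\mathbb R$. Thus $F$ maps the graph onto itself. As $F$ fixes the ends, it preserves each side of the graph.

Along an orbit $(q_k,p_k)$ above the graph, the twist condition gives $q_{k+1}>g(q_k)$. By induction, $q_k>g^k(q_0)=Q_k(q_0,\gamma(q_0))$ for $k\ge1$. Below the graph the inequalities are reversed. Finally, $\partial_pQ_0=0$. ∎

**Lemma 3.** *If $\partial_pQ_n(z)=0$, then $\partial_pQ_{n-1}(z)\cdot\partial_pQ_{n+1}(z)<0$.*

*Proof.* The number $\partial_pQ_k(z)$ is the first coordinate of the nonzero vector $v_k=DF^k(z)(0,1)$. By hypothesis $v_n=(0,w)$ with $w\ne0$. We have
$$v_{n+1}=DF(F^nz)\,v_n,\qquad v_{n-1}=DF(F^{n-1}z)^{-1}v_n .$$
At every point, the upper right entry of $DF$ is $\partial_pQ>0$, and that of $(DF)^{-1}$ is $-\partial_pQ/\det DF<0$. So the first coordinates of $v_{n+1}$ and $v_{n-1}$ have the signs of $w$ and $-w$ respectively. ∎

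## 4. Proof of Theorem 1

We now include $\varepsilon$ among the arguments of $Q$, $P$ and $Q_k$. These functions are analytic on $\mathcal A$. Put
$$D(\varepsilon,q,p)=Q_n(\varepsilon,q,p)-q-m ,$$
which is 1-periodic in $q$. For $\varepsilon\in Z$, let $\gamma_\varepsilon$ define an $(m,n)$-periodic invariant graph of $F_\varepsilon$. Lemma 2 gives
$$\operatorname{sign}D(\varepsilon,q,p)=\operatorname{sign}\bigl(p-\gamma_\varepsilon(q)\bigr)\qquad(\varepsilon\in Z).\tag{1}$$
In particular, $\gamma_\varepsilon$ is unique.

Let $\beta\in I$ be the limit of a sequence $\varepsilon_j\in Z$, possibly a constant one.

**Step 1. For each $q$, the function $D(\beta,q,\cdot)$ has exactly one simple zero.**

Fix $q$. By Lemma 1 there are $a<b$ with
$$D(\beta,q,a)<0<D(\beta,q,b).$$
For large $j$, the same inequalities hold with $\varepsilon_j$ in place of $\beta$. By (1), $a<\gamma_{\varepsilon_j}(q)<b$. So a subsequence of the numbers $\gamma_{\varepsilon_j}(q)$ converges to some $c\in[a,b]$.

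Passing to the limit in (1) and in Lemma 2 gives
$$D(\beta,q,c)=0,\qquad \partial_pQ_{n\pm1}(\beta,q,c)\ge0,\qquad (p-c)\,D(\beta,q,p)\ge0,$$
the last for every $p$ with $(q,p)\in A_\beta$. By the first two relations and Lemma 3, $c$ is a simple zero. By the third, $\partial_pD(\beta,q,c)>0$, and $D(\beta,q,\cdot)$ changes sign nowhere else. So there is no other simple zero.

**Step 2. These zeros form a graph that continues to nearby parameters.**

Call the simple zero $c(q)$. By uniqueness, $c$ is 1-periodic. The implicit function theorem continues a simple zero to simple zeros for nearby $q$. So, again by uniqueness, $c$ is continuous.

Since $\mathbb R/\mathbb Z$ is compact, there are $\delta>0$ and an open neighbourhood $U$ of $\beta$ in $I$ such that $D$ is defined and $\partial_pD>0$ whenever $\varepsilon\in U$ and $|p-c(q)|\le\delta$. After shrinking $U$, we also have
$$D(\varepsilon,q,c(q)-\delta)<0<D(\varepsilon,q,c(q)+\delta)\qquad(\varepsilon\in U,\ q\in\mathbb R).$$
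Hence $D(\varepsilon,q,\cdot)$ has a unique zero $\eta_\varepsilon(q)$ within distance $\delta$ of $c(q)$. This zero is 1-periodic in $q$. It is analytic in $(\varepsilon,q)$ by the implicit function theorem.

**Step 3. An analytic equation for $Z$.**

On $U\times\mathbb R$ define the analytic function
$$R(\varepsilon,q)=P\bigl(\varepsilon,q,\eta_\varepsilon(q)\bigr)-\eta_\varepsilon\bigl(Q(\varepsilon,q,\eta_\varepsilon(q))\bigr).$$
The graph of $\eta_\varepsilon$ is invariant exactly when $R(\varepsilon,\cdot)\equiv0$. We claim that
$$Z\cap U=\{\varepsilon\in U:\ R(\varepsilon,q)=0\text{ for all }q\}.\tag{2}$$

If $\varepsilon\in Z\cap U$, then (1) forces $\eta_\varepsilon=\gamma_\varepsilon$, so the graph of $\eta_\varepsilon$ is invariant. Conversely, suppose that this graph is invariant. Then $F_\varepsilon^n(q,\eta_\varepsilon(q))$ lies on it and has first coordinate $q+m$. It therefore equals $(q+m,\eta_\varepsilon(q))$, and $\varepsilon\in Z$. This proves (2).

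By (2) and continuity, $\beta\in Z$. Thus $Z$ is closed in $I$, and $\gamma_\beta=\eta_\beta$ is analytic.

**Step 4. The dichotomy.**

Suppose that $\beta\in I$ is an accumulation point of $Z$, and take $U$ to be an interval. For each $q$, the zeros of the analytic function $R(\cdot,q)$ accumulate at $\beta$, so this function vanishes on $U$. By (2), $U\subset Z$.

The set of accumulation points of $Z$ in $I$ is therefore open in $I$ and contained in $Z$. It is also closed in $I$. Since $I$ is connected, this set is empty or equal to $I$. ∎

## 5. Parameters in a Banach space

The definition of an analytic family makes sense for any subset $I$ of a real Banach space $E$.

**Theorem 2.** *Let $(F_\varepsilon)_{\varepsilon\in I}$ be such a family, with $m/n\in\mathrm{TI}(F_\varepsilon)$ for every $\varepsilon$. Then $Z$ is closed in $I$. Moreover, every $\beta\in Z$ has an open neighbourhood $B\subset E$ and an analytic function $\Phi:B\to\mathbb R$ such that $Z\cap B=I\cap\Phi^{-1}(0)$.*

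*Proof.* Steps 1–3 did not use that $I$ is an interval. They give closedness and (2). So $Z\cap U$ is the zero set of
$$\Phi(\varepsilon)=\int_0^1R(\varepsilon,q)^2\,dq .$$
By compactness, we can choose a ball $B$ about $\beta$ with $B\cap I\subset U$, and divide $[0,1]$ into finitely many intervals $J$, so that on each piece $R^2$ is represented by one power series converging normally on $B\times J$. Termwise integration extends $\Phi$ analytically to $B$. ∎

Main Theorem 2 of [FS] says that the maps with an $(m,n)$-periodic invariant graph form a strict analytic subset of a space of analytic twist maps. Theorem 2 gives a precise form of its analyticity assertion. Three points need comment.

**The space of maps.** The statement in [FS] does not specify a norm. Theorem 2 applies to any Banach space of maps on which evaluation is jointly analytic. For example, let $E$ consist of the bounded holomorphic $\mathbb C^2$-valued maps on a fixed complex neighbourhood of $A/\mathbb Z$ that are real on $A/\mathbb Z$, with the supremum norm. Fix an analytic twist map $F_0$ and put $F_\varepsilon=F_0+\varepsilon$. One may take for $I$ all $\varepsilon$ such that $F_\varepsilon$ is a twist map with $m/n\in\mathrm{TI}(F_\varepsilon)$, or only the exact symplectic ones among them.

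**The twist interval.** The hypothesis $m/n\in\mathrm{TI}(F_\varepsilon)$ is not written in Main Theorem 2 of [FS], but it cannot be dropped. For $F_\varepsilon(q,p)=(q+p+\varepsilon,p)$ on $\mathbb R\times(0,1)$, we have $Z=(m/n-1,\,m/n)$, which is not closed in $\mathbb R$.

**Strictness.** This only means that the chosen class contains a map with no such graph, so it depends on the class. Here is an analytic exact symplectic example on any strip with constant boundaries.

Translate so that $p^-<0<p^+$. Let $\chi(p)$ be $e^{-p^2}$ times a polynomial that vanishes at the finite endpoints $p^\pm$ but not at $0$. Let $\varphi$ be the time-one map of the Hamiltonian
$$H=\tfrac12p^2+t\,\chi(p)\cos(2\pi nq),$$
and put $F=\varphi+(m/n,0)$. The map $\varphi$ preserves the strip. For small $t\ne0$ it is uniformly $C^1$-close to $(q,p)\mapsto(q+p,p)$. So $F$ is a twist map with $m/n\in\mathrm{TI}(F)$. Since $H$ is $1/n$-periodic in $q$, we have $F^n=\varphi^n+(m,0)$.

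The function $H$ has a nondegenerate saddle near $p=0$, on the line $q=0$ or $q=1/(2n)$. This saddle is an isolated fixed point of $\varphi^n$. By (1) it would lie on any $(m,n)$-periodic invariant graph. But every point of such a graph is fixed by $\varphi^n$, so no such graph exists.
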